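\documentclass[oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Can}{{}^\omega 2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fam}{\mathscr{S}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DCR}{\mathsf{DC}(\RR)}
\newcommand{\ACOR}{\mathsf{AC}_\omega(\RR)}
\newcommand{\SLO}{\mathsf{SLO}}
\newcommand{\NFS}{\lnot\mathsf{FS}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rank}[1]{\|#1\|}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{defin}{Definition}
\theoremstyle{remark}
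\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that Borel-amenable hierarchies are Wadge-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros proved under determinacy that every Borel-amenable set of
reductions $\F$ induces a hierarchy with the same shape as the Wadge
hierarchy. We give a short proof in which well-foundedness and the
decomposition of selfdual sets are two instances of one minimality
principle. It uses no change of topology and no analysis of the Lipschitz
degrees, and it assumes the semi-linear ordering principle only for $\F$.
\end{abstract}

\maketitle

\section{Introduction}

One way to compare two sets of reals is to translate questions about the
first into questions about the second. Once a set $\F$ of admissible
translations is fixed, we write $A\leq_\F B$ if $A=f^{-1}(B)$ for some
$f\in\F$. For continuous functions this is the reducibility of Wadge
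\cite{wadge}. By work of Wadge, Martin, Monk, Solovay, Steel and Van Wesep
(see \cite{vanwesep,solovay}), under $\AD+\DCR$ its degrees have the
following properties:
\begin{enumerate}[(W1)]
\item they are arranged in a well-ordered sequence of $\Theta$ levels, each
consisting of one selfdual degree or of one nonselfdual pair;
\item the first level is the pair formed by the empty set and the whole space;
\item a successor level is selfdual exactly when the preceding level is not;
\item a limit level is selfdual exactly when its cofinality is countable.
\end{enumerate}
A hierarchy satisfying (W1)--(W4) is called \emph{Wadge-like}. Andretta and
Martin \cite{AM} showed that the Borel functions induce such a hierarchy, and
Andretta \cite{more} did the same for the $\mathbf{\Delta}^0_2$-functions.
Motto Ros \cite{MR} then proved it for all \emph{Borel-amenable} $\F$, under
the weakening $\SLO^\Lo+\NFS+\DCR$ of $\AD+\DCR$. (All definitions are
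recalled below.)

His proof has two substantial parts. Well-foundedness is transferred from the
Lipschitz degrees, where it rests on the game argument of Martin and Monk. The
\emph{decomposition property}, which splits a selfdual set into strictly
simpler pieces, needs a second construction, involving a nested sequence of
sets, a tower of Polish topologies and diameter estimates in infinitely many
complete metrics. Both parts end by producing a flip-set, which suggests the
following.

\begin{question}
Can one elementary construction do the work of both?
\end{question}

We show that it can, and obtain the main results of \cite{MR} in this form.

\begin{theorem}[$\NFS+\DCR$]\label{main}
Let $\F$ and $\G$ be Borel-amenable sets of reductions.
\begin{enumerate}[i)]
\item $\F$ has the decomposition property.
\item Under $\SLO^\F$, the hierarchy of $\F$-degrees is Wadge-like.
\item Under $\SLO^\Lo$, the relations $\leq_\F$ and $\leq_\G$ coincide if and
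only if $\F$ and $\G$ have the same characteristic set.
\end{enumerate}
\end{theorem}

The key step is Theorem \ref{minimal}, a minimality principle for an arbitrary
\emph{family} of sets. For a family with one selfdual member it is the
decomposition property, and for a family with no minimal member it quickly
gives a contradiction. Thus the Martin--Monk theorem is no longer an
ingredient. The topologies and metrics are replaced by a short induction on
Borel rank (Lemma \ref{limits}), and the classification of characteristic sets
\cite[Proposition 4.3]{MR} is not needed. The only theorem that the proof
quotes is Wadge's Lemma for Borel sets, which is itself a special case of the
hypothesis $\SLO^\Lo$ of \cite{MR}.

The hypothesis of part ii) is also weakened. Well-foundedness is derived from
$\SLO^\Lo$ in \cite{MR}, and from the determinacy of suitable reduction games
in \cite{games}. For continuous reductions $\SLO^\F$ suffices by
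\cite{equiv,more}, but we have not found this in the literature for general
$\F$.

Several ideas in the proof are borrowed. Building a flip-set from infinite
compositions of reductions is the Martin--Monk method, in the form given to it
in \cite[Theorem 16]{AM} and used again in \cite[Theorem 5.3]{MR} and
\cite[Section 5]{CMM}. That the pieces need not be nested was noticed in
\cite[Section 4]{baire}, where the topologies and metrics are retained.
Obtaining limits from eventually constant norms comes from \cite{beyond},
which credits the suggestion to Andretta and Martin. That paper uses
ordinal-valued scales on pointclasses closed under projections, so it does not
cover the levels $\mathbf{\Delta}^0_\xi$. Our Lemma \ref{limits} is an
integer-valued substitute, proved by the induction that underlies Kuratowski's
change of topology \cite[Theorem 22.18]{kechris}. In \cite{baire,beyond,CMM}
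well-foundedness remains a separate input.

Sections \ref{sred} and \ref{samen} reduce Theorem \ref{main} to
well-foundedness and the decomposition property. They are routine, follow
\cite{AM,MR}, and are included to make the proof complete. Section \ref{sdp}
contains the main argument.

\section{Preliminaries}

We work in $\mathsf{ZF}+\ACOR$ and list further axioms in the heading of each
statement. In this theory Borel sets, Borel functions and countable sequences
of them are coded by reals, so $\ACOR$ and $\DCR$ can be used to choose such
objects. A \emph{flip-set} is a subset of $\Can$ such that changing one bit of
a point always changes its membership. The axiom $\NFS$ says that no flip-set
exists. It follows from $\AD$, since a flip-set lacks the Baire property.

\subsection{Notation}

We write $\RR$ for ${}^\omega\omega$, with distance $2^{-n}$ between points
that first differ at coordinate $n$. The complement of $A\subseteq\RR$ is
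$\neg A$, the set of reals extending a finite sequence $s$ is $\bN_s$, and
$\vec 0=\langle0,0,\dotsc\rangle$. We put
$\bigoplus_nA_n=\{n\conc x\mid n\in\omega,\ x\in A_n\}$. The symbols $\Lo$,
$\Lip$ and $\Bor$ denote the nonexpansive, the Lipschitz and the Borel maps
from $\RR$ to $\RR$. A \emph{$\Gamma$-partition} is a partition
$\langle D_n\mid n\in\omega\rangle$ of $\RR$ into sets from $\Gamma$, empty
pieces being allowed. Finally, $\Theta$ is the supremum of the ordinals onto
which $\RR$ can be mapped.

\subsection{Reducibilities}

Let $\F\subseteq{}^\RR\RR$ contain the identity and be closed under
composition. We say that $f$ \emph{reduces} $A$ to $B$ if $A=f^{-1}(B)$. The
preorder $\leq_\F$ has strict part $<_\F$ and equivalence $\equiv_\F$, whose
classes $[A]_\F$ are the \emph{$\F$-degrees}. The set $A$ and its degree are
\emph{selfdual} if $A\leq_\F\neg A$, or equivalently $A\equiv_\F\neg A$.
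Otherwise $[A]_\F$ and $[\neg A]_\F$ form a \emph{nonselfdual pair}. We call
$\leq_\F$ \emph{well-founded} if every nonempty family of sets has a
$<_\F$-minimal member. The semi-linear ordering principle is
\begin{equation}\tag{$\SLO^\F$}
A\leq_\F B\quad\text{or}\quad\neg B\leq_\F A,
\qquad\text{for all }A,B\subseteq\RR.
\end{equation}
Wadge showed that $\AD$ implies $\SLO^\Lo$, and hence $\SLO^\F$ for all
$\F\supseteq\Lo$. For Borel sets his argument needs only Martin's theorem on
Borel determinacy\footnote{This is available in our base theory: if $a$ codes
the payoff set, a winning strategy in $L[a]$ is winning in $V$ by
$\Pi^1_1$-absoluteness.} (see \cite[Theorem 21.14]{kechris} and its proof).

\begin{lemma}[Wadge]\label{wadgelemma}
If $A,B\subseteq\RR$ are Borel, then $A\leq_\Lo B$ or $\neg B\leq_\Lo A$.
\end{lemma}

\section{Sets of reductions}\label{sred}

\begin{defin}[\cite{MR}]
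A \emph{set of reductions} is a set $\F$ with
$\Lo\subseteq\F\subseteq{}^\RR\RR$ that is closed under composition and is a
surjective image of $\RR$. Its \emph{characteristic set} is
$\Delta_\F=\{f^{-1}(\bN_{\langle0\rangle})\mid f\in\F\}$.
\end{defin}

At this level of generality, (W1) and (W2) depend only on semi-linearity and
well-foundedness.

\begin{lemma}[$\SLO^\F$]\label{levels}
Let $\F$ be a set of reductions.
\begin{enumerate}[i)]
\item If $A<_\F B$, then $\neg A<_\F B$ and $A<_\F\neg B$.
\item If $\leq_\F$ is well-founded, then {\rm (W1)} and {\rm (W2)} hold, the
levels being given by the rank $\rank A=\sup\{\rank B+1\mid B<_\F A\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) From $B\nleq_\F A$ we get $\neg A\leq_\F B$. If $B\leq_\F\neg A$, then $A$
is selfdual and so $B\leq_\F A$, which is false. Hence $\neg A<_\F B$, and
taking complements gives $A<_\F\neg B$.

ii) By i), $\rank A=\rank{\neg A}$. If $A$ and $B$ are incomparable, two
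applications of $\SLO^\F$ give $B\equiv_\F\neg A$. Therefore
$\rank A<\rank B$ if and only if $A<_\F B$, and the sets of rank $\rank A$ are
those in $[A]_\F\cup[\neg A]_\F$. The constant maps give (W2).

The length is computed by Solovay's argument \cite{solovay}. Write
$\F=\{f_x\mid x\in\RR\}$. The map $x\mapsto\rank{f_x^{-1}(A)}$ is onto
$\rank A+1$, so $\rank A<\Theta$. For the other inequality, the set
\[
J(A)=\{0\conc x\mid f_x(0\conc x)\notin A\}\cup
     \{1\conc x\mid f_x(1\conc x)\in A\}
\]
reduces to neither $A$ nor $\neg A$, so $A<_\F J(A)$. Given a surjection
$\varphi\colon\RR\to\alpha$, define recursively
$A_\beta=J(\{x\oplus y\mid\varphi(x)<\beta,\ y\in A_{\varphi(x)}\})$ for
$\beta<\alpha$, where $x\oplus y$ interleaves $x$ and $y$. Each map
$y\mapsto x\oplus y$ is in $\Lo$, so the $A_\beta$ are strictly increasing and
there are at least $\alpha$ levels.
\end{proof}

\section{Borel-amenability}\label{samen}

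\begin{defin}[\cite{MR}]
A set of reductions $\F$ is \emph{Borel-amenable} if
$\Lip\subseteq\F\subseteq\Bor$ and $\F$ is closed under \emph{gluing}: for each
$\Delta_\F$-partition $\langle D_n\mid n\in\omega\rangle$ and all $f_n\in\F$,
the map that agrees with $f_n$ on $D_n$ for every $n$ is in $\F$.
\end{defin}

\emph{From now on $\F$ is Borel-amenable.} Upper bounds are taken with respect
to $\leq_\F$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}[a)]
\item $\Delta_\F$ is an algebra of Borel sets, is closed under preimages by
maps in $\F$, and contains every set that depends on finitely many
coordinates. Each of its members is $\F$-reducible to every
$B\neq\emptyset,\RR$.
\item If $A\neq\RR$ and $\langle D_n\mid n\in\omega\rangle$ is a
$\Delta_\F$-partition, then $A$ is a least upper bound of the sets $A\cap D_n$.
\item $\bigoplus_nA_n$ is a least upper bound of the sets $A_n$.
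\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\Delta_\F$ consists of Borel sets and is closed under preimages. A set
depending on finitely many coordinates is a Lipschitz preimage of
$\bN_{\langle0\rangle}$. This applies to $\neg\bN_{\langle0\rangle}$, so
$\Delta_\F$ is closed under complements. Let $D\in\Delta_\F$. Gluing two
constants reduces $D$ to any $B\neq\emptyset,\RR$. If $A\neq\RR$, gluing the
identity on $D$ with a constant $y\notin A$ on $\neg D$ reduces $A\cap D$ to
$A$. This gives closure under intersections, proving a), and shows that $A$ is
an upper bound in b). It is a least one because reductions of the sets
$A\cap D_n$ to $B$ glue to a reduction of $A$ to $B$.

For c), the map $x\mapsto n\conc x$ reduces $A_n$ to $\bigoplus_nA_n$. If
$f_n\in\F$ reduces $A_n$ to $B$, then $n\conc x\mapsto f_n(x)$ reduces
$\bigoplus_nA_n$ to $B$. This map is in $\F$ by gluing, since the shift is
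Lipschitz.
\end{proof}

\begin{defin}[\cite{MR}]
$\F$ has the \emph{decomposition property} (\textbf{DP}) if for each selfdual
$A\notin\Delta_\F$ some $\Delta_\F$-partition
$\langle D_n\mid n\in\omega\rangle$ satisfies $A\cap D_n<_\F A$ for all $n$.
\end{defin}

\begin{theorem}[$\SLO^\F$]\label{structure}
If $\leq_\F$ is well-founded and $\F$ has the {\rm\textbf{DP}}, then the
hierarchy of $\F$-degrees is Wadge-like.
\end{theorem}

\begin{proof}
By Lemma \ref{levels} only (W3) and (W4) remain. Let $\rank A=\alpha>0$. We
first check that $A$ is selfdual if and only if it is a least upper bound of
countably many sets $A_n<_\F A$. Given such sets, $\neg A$ is also an upper
bound by Lemma \ref{levels}~i), so $A\leq_\F\neg A$. Conversely, let $A$ be
selfdual. By Lemma \ref{basic} we can use $\emptyset$ and $\RR$ if
$A\in\Delta_\F$, and the sets $A\cap D_n$ given by the \textbf{DP} otherwise.

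Countable least upper bounds always exist, by Lemma \ref{basic}~c). So $A$ is
selfdual if and only if some countable family of sets of rank $<\alpha$ has no
upper bound of rank $<\alpha$. For $\alpha=\beta+1$ this happens exactly when
level $\beta$ is a nonselfdual pair. For limit $\alpha$ it happens exactly when
$\alpha$ has countable cofinality (use $\ACOR$ to choose preimages of $A$ of
prescribed ranks).
\end{proof}

\begin{theorem}[$\SLO^\Lo$]\label{compare}
Let $\F$ have the {\rm\textbf{DP}} and let $\G$ be Borel-amenable. Then
$\leq_\F$ is contained in $\leq_\G$ if and only if
$\Delta_\F\subseteq\Delta_\G$.
\end{theorem}

\begin{proof}
The forward implication is immediate. Suppose $\Delta_\F\subseteq\Delta_\G$
and $A\leq_\F B$. If $A\leq_\Lo B$ we are done. Otherwise $\neg B\leq_\Lo A$,
so $A\equiv_\F B\equiv_\F\neg B$, and in particular $B\neq\emptyset,\RR$. If
$A\in\Delta_\F$, then $A\leq_\G B$ by Lemma \ref{basic}~a) for $\G$. If not,
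the \textbf{DP} gives a $\Delta_\F$-partition with
$\neg B\nleq_\F A\cap D_n$ for all $n$. Then $A\cap D_n\leq_\Lo B$ for all $n$,
and $A\leq_\G B$ by Lemma \ref{basic}~b) for $\G$.
\end{proof}

The first step of this proof also shows that, under $\SLO^\Lo$, every
nonselfdual $\F$-degree is a single $\Lo$-degree.

\section{The Decomposition Property and well-foundedness}\label{sdp}

A \emph{coloring} is a map $c\colon\RR\to\omega$ whose fibers are in
$\Delta_\F$. By Lemma \ref{basic}~a), the coordinate maps $x\mapsto x(k)$ are
colorings, and $c\circ f$ is a coloring whenever $c$ is one and $f\in\F$. A
sequence of reals \emph{stabilizes} a set $T$ of colorings if each $c\in T$ is
eventually constant along it.

\begin{lemma}\label{limits}
For each $f\in\F$ there is a countable set $T(f)$ of colorings such that
$f(x_n)\to f(x)$ whenever $x_n\to x$ and $\langle x_n\mid n\in\omega\rangle$
stabilizes $T(f)$.
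\end{lemma}

\begin{proof}
For each $B\in\Delta_\F$ we find a countable set $T(B)$ of colorings such that,
if $x_n\to x$ and the sequence stabilizes $T(B)$, then
$x_n\in B\iff x\in B$ for all large $n$. We can then take
$T(f)=\bigcup_sT(f^{-1}(\bN_s))$.

For clopen $B$ let $T(B)=\emptyset$. For the other sets we use induction on the
least $\xi$ with $B\in\mathbf{\Sigma}^0_\xi\cup\mathbf{\Pi}^0_\xi$. The
requirement is the same for $B$ and $\neg B$, so we may assume that
$B=\bigcup_iB_i$, where each $B_i$ is clopen if $\xi=1$, and is in
$\bigcup_{\mu<\xi}\mathbf{\Pi}^0_\mu$ if $\xi>1$. In both cases $\neg B$ is not
a continuous preimage of $B_i$. Hence $B_i\leq_\Lo B$ by Lemma
\ref{wadgelemma}, and so $B_i\in\Delta_\F$. Let $c$ be the coloring with value
$0$ on $\neg B$ and value $i+1$ on $B_i\setminus\bigcup_{j<i}B_j$, and put
\[
T(B)=\{c\}\cup\bigcup\nolimits_iT(B_i).
\]
Suppose that $x_n\to x$ and the sequence stabilizes $T(B)$. If $x\in B_i$ for
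some $i$, then $x_n\in B_i$ for all large $n$. If $x\notin B$, then each $B_i$
contains $x_n$ for only finitely many $n$, so the eventual value of $c(x_n)$
must be $0$.
\end{proof}

We can now prove the minimality principle. It does not assume $\SLO^\F$.

\begin{theorem}[$\NFS+\DCR$]\label{minimal}
Let $\Fam$ be a nonempty family of subsets of $\RR$, disjoint from
$\Delta_\F$. Then there are $A\in\Fam$ and a $\Delta_\F$-partition
$\langle D_k\mid k\in\omega\rangle$ such that no $B\in\Fam$ and $k\in\omega$
satisfy both $B\leq_\F A\cap D_k$ and $\neg B\leq_\F A\cap D_k$.
\end{theorem}

\begin{proof}
We assume that the conclusion fails and build a flip-set.

\begin{claim}\label{step}
For every $A\in\Fam$ and every finite set $C$ of colorings there are
$B\in\Fam$ and $f^0,f^1\in\F$ such that $f^0$ reduces $B$ to $A$, $f^1$ reduces
$\neg B$ to $A$, and each $c\in C$ is constant on
$\range(f^0)\cup\range(f^1)$.
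\end{claim}

\begin{proof}[Proof of the Claim]
The fibers of $x\mapsto\langle c(x)\mid c\in C\rangle$ form a
$\Delta_\F$-partition. By assumption there are a piece $D$, a set $B\in\Fam$
and maps $h^0,h^1\in\F$ reducing $B$ and $\neg B$, respectively, to $A\cap D$.
As $B\notin\Delta_\F$, we have $A\cap D\neq D$. Let $r\in\F$ fix $D$ pointwise
and send $\neg D$ to one point of $D\setminus A$. Then $\range(r)=D$ and
$r^{-1}(A)=A\cap D$, so the maps $f^i=r\circ h^i$ are as required.
\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

Starting from any $A_0\in\Fam$, we choose sets $A_{n+1}\in\Fam$ and maps
$f^0_n,f^1_n\in\F$ reducing $A_{n+1}$ and $\neg A_{n+1}$, respectively, to
$A_n$. For $z\in\Can$ and $m\leq n$ write
\[
g^z_{m,n}=f_m^{z(m)}\circ\dots\circ f_{n-1}^{z(n-1)},
\]
which is the identity if $m=n$. At stage $n$, first fix a list
$\langle c_{n,k}\mid k\in\omega\rangle$ of colorings that includes the
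coordinate maps and, if $n>0$, the members of
$T(f^0_{n-1})\cup T(f^1_{n-1})$. Then obtain $A_{n+1}$, $f^0_n$ and $f^1_n$ by
applying the Claim to $A_n$ and
\[
C_n=\{c_{m,k}\circ g^z_{m,n}\mid m,k\leq n,\ z\in\Can\}.
\]
This set is finite because only $z\restriction n$ matters. Since $A_{n+1}$ is
determined by $A_n$ and $f^0_n$, all choices are coded by reals and $\DCR$
suffices.

Fix $z$ and $m$, and consider the sequence
$\langle g^z_{m,p}(\vec0)\mid p>m\rangle$. Given $k$, let $n=\max\{m,k\}$. For
$p>n$ we have
\begin{equation}\tag{$*$}\label{stable}
c_{m,k}\bigl(g^z_{m,p}(\vec0)\bigr)
=(c_{m,k}\circ g^z_{m,n})\bigl(g^z_{n,p}(\vec0)\bigr).
\end{equation}
The right side does not depend on $p$, because $c_{m,k}\circ g^z_{m,n}\in C_n$
and $g^z_{n,p}(\vec0)\in\range(f_n^{z(n)})$. So the sequence stabilizes the
$m$-th list. In particular it converges, to a real $x^z_m$ that does not depend
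on $z\restriction m$. Since $g^z_{m,p}=f_m^{z(m)}\circ g^z_{m+1,p}$ and the
$(m+1)$-st list includes $T(f_m^{z(m)})$, Lemma \ref{limits} gives
\[
x^z_m=f_m^{z(m)}(x^z_{m+1}).
\]
In terms of characteristic functions, it follows that for every $m$
\[
\chi_{A_0}(x^z_0)\equiv z(0)+\dots+z(m)+\chi_{A_{m+1}}(x^z_{m+1})\pmod 2.
\]
Changing $z(m)$ alone changes exactly one term on the right. Hence
$\{z\in\Can\mid x^z_0\in A_0\}$ is a flip-set, contrary to $\NFS$.
\end{proof}

\begin{corollary}[$\NFS+\DCR$]\label{both}
\leavevmode
\begin{enumerate}[i)]
\item $\F$ has the {\rm\textbf{DP}}.
\item Under $\SLO^\F$, the preorder $\leq_\F$ is well-founded.
\end{enumerate}
\end{corollary}

\begin{proof}
i) Let $A\notin\Delta_\F$ be selfdual and apply Theorem \ref{minimal} to
$\Fam=\{A\}$. As $A\equiv_\F\neg A$, we get $A\nleq_\F A\cap D_k$ for all $k$.
So $A\cap D_k<_\F A$ by Lemma \ref{basic}~b).

ii) Suppose that $\Fam\neq\emptyset$ has no minimal member. Then it contains
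neither $\emptyset$ nor $\RR$. It is therefore disjoint from $\Delta_\F$, since
a member of $\Delta_\F$ would reduce to all members of $\Fam$. Take $A$ and
$\langle D_k\mid k\in\omega\rangle$ from Theorem \ref{minimal}, and pick
$B<_\F B'<_\F A$ in $\Fam$. For each $k$, one of $B,\neg B$ fails to reduce to
$A\cap D_k$, so by $\SLO^\F$ the set $A\cap D_k$ reduces to the other one. Both
reduce to $B'$ by Lemma \ref{levels}~i). Now Lemma \ref{basic}~b) gives
$A\leq_\F B'$, a contradiction.
\end{proof}

Corollary \ref{both} and Theorems \ref{structure} and \ref{compare} together
prove Theorem \ref{main}.

\begin{remark}
The axiom $\DCR$ is a hypothesis of the structure theorem of \cite{MR}. It is
not displayed in the heading of \cite[Theorem 5.3]{MR}, which is the
\textbf{DP}, but the recursion in that proof chooses each reduction after the
preceding ones. This is the same use that we make of $\DCR$, and our only one.
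\end{remark}

\begin{remark}
As in \cite{MR}, the other axioms are needed only locally. The value in
\eqref{stable} depends only on $z\restriction n$, so $z\mapsto x^z_0$ is
continuous and the flip-set is a continuous preimage of $A_0$. Apart from the
computation of the length $\Theta$, semi-linearity is applied only to sets that
are $\F$-reducible to those under consideration or to their complements. In
particular, the description of the degrees of Borel sets, with the statement
about the length omitted, holds in $\mathsf{ZF}+\DCR$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{equiv}
A.~Andretta.
Equivalence between Wadge and Lipschitz determinacy.
\emph{Annals of Pure and Applied Logic}, 123:163--192, 2003.

\bibitem{more}
A.~Andretta.
More on Wadge determinacy.
\emph{Annals of Pure and Applied Logic}, 144:2--32, 2006.

\bibitem{AM}
A.~Andretta and D.~A. Martin.
Borel-Wadge degrees.
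\emph{Fundamenta Mathematicae}, 177:175--192, 2003.

\bibitem{CMM}
R.~Carroy, A.~Medini and S.~M\"uller.
Constructing Wadge classes.
\emph{Bulletin of Symbolic Logic}, 28, 2022. arXiv:1907.07612.

\bibitem{kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Graduate Texts in Mathematics 156. Springer, 1995.

\bibitem{MR}
L.~Motto Ros.
Borel-amenable reducibilities for sets of reals.
\emph{Journal of Symbolic Logic}, 74, 2009. arXiv:0804.4800.

\bibitem{baire}
L.~Motto Ros.
Baire reductions and good Borel reducibilities.
\emph{Journal of Symbolic Logic}, 75, 2010. arXiv:1003.4632.

\bibitem{beyond}
L.~Motto Ros.
Beyond Borel-amenability: scales and superamenable reducibilities.
\emph{Annals of Pure and Applied Logic}, 161, 2010. arXiv:1003.4647.

\bibitem{games}
L.~Motto Ros.
Game representations of classes of piecewise definable functions.
\emph{Mathematical Logic Quarterly}, 57, 2011. arXiv:1111.7197.

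\bibitem{solovay}
R.~M. Solovay.
The independence of DC from AD.
In \emph{Cabal Seminar 76--77}, Lecture Notes in Mathematics 689. Springer, 1978.

\bibitem{vanwesep}
R.~A. Van Wesep.
Wadge degrees and descriptive set theory.
In \emph{Cabal Seminar 76--77}, Lecture Notes in Mathematics 689. Springer, 1978.

\bibitem{wadge}
W.~W. Wadge.
\emph{Reducibility and Determinateness on the Baire Space}.
PhD thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
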